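\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
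\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bze}{\boldsymbol{\zeta}^\epsilon}
\newcommand{\tu}{\tilde{\bu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dt}{\partial_t}
\newcommand{\lap}{\triangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness for Calmed Navier-Stokes]
{Calmed 3D Navier-Stokes Equations: Well-Posedness in the Energy Space and Sharp Thresholds for Uniqueness}
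\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The calmed Navier-Stokes equations of Enlow, Larios, and Wu replace the advecting velocity by a bounded function of the velocity. They are known to be globally well-posed for initial data in $H^1$ and forces in $L^2_tL^2_x$, and the uniqueness of weak solutions was left open. For a class of calming functions containing the three standard radial examples, we prove global well-posedness for all finite-energy data and all forces in $L^2_tH^{-3/4}_x$. The exponent $3/4$ is optimal: for every non-constant $C^1$ calming function, there is a force lying in $L^2_tH^{-s}_x$ for all $s>3/4$ which drives two different weak solutions from rest. For the fourth standard example, the componentwise arctangent, uniqueness holds for data in $H^{1/2}$ and forces in $L^2_tH^{-1/2}_x$, and neither exponent can be relaxed. All results hold in advective and in rotational form, with no-slip boundary conditions.
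\end{abstract}

\maketitle

\section{Introduction}\label{secInt}

\noindent
Does a speed limit on the advecting velocity make a viscous flow deterministic? Enlow, Larios, and Wu \cite{ELW} imposed such a limit on the 3D incompressible Navier-Stokes equations (NSE) by passing the velocity through a bounded ``calming function'' inside the nonlinear term, a device they had introduced for the Kuramoto-Sivashinsky equations in \cite{ELW_KSE}. They constructed global weak solutions for all finite-energy data, and proved uniqueness when the force and the gradient of the initial velocity are square-integrable. They stated the uniqueness of general weak solutions as an open problem. The difficulty is that the equation for the difference of two solutions still contains the velocity gradient as a potential, and calming does not bound this potential.

In the present work, we show that the answer depends on the force and on the shape of the calming function:
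\begin{itemize}
\item For the three radial calming functions of \cite{ELW}, the equations are globally well-posed in the energy space. Compared with \cite{ELW}, the data may have one derivative less, and the force may have three quarters of a derivative less.
\item No non-constant $C^1$ calming function tolerates rougher forces. In particular, weak solutions in the sense of \cite{ELW} are not unique in general.
\item For the componentwise arctangent, uniqueness can fail for finite-energy data even when the force is square-integrable. We find the exact thresholds in this case as well.
\end{itemize}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary, and fix the viscosity $\nu>0$ and the calming parameter $\epsilon>0$. The \emph{calmed NSE} and the \emph{calmed rotational NSE} (calmed rNSE) are, respectively,
\begin{align}
\dt\bu+(\bze(\bu)\cdot\nabla)\bu+\nabla p&=\nu\lap\bu+\bbf,\label{cNSE}\\
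\dt\bu+(\nabla\times\bu)\times\bze(\bu)+\nabla\pi&=\nu\lap\bu+\bbf,\label{crNSE}
\end{align}
in $\Omega\times(0,T)$, each supplemented by
\[
\nabla\cdot\bu=0,\qquad \bu|_{\partial\Omega}=\mathbf 0,\qquad \bu(\cdot,0)=\bu_0 .
\]
The four calming functions proposed in \cite{ELW} are
\begin{equation}\label{examples}
\begin{aligned}
\bze_1(\bx)&=\frac{\bx}{1+\epsilon|\bx|},&\qquad
\bze_2(\bx)&=\frac{\bx}{1+\epsilon^2|\bx|^2},\\
\bze_3(\bx)&=\frac1\epsilon\big(\arctan(\epsilon x_i)\big)_{i=1}^3,&
\bze_4(\bx)&=q^\epsilon(|\bx|)\frac{\bx}{|\bx|}.
\end{aligned}
\end{equation}
Here $q^\epsilon(r)$ equals $r$ on $[0,\frac1\epsilon]$, equals $\frac3{2\epsilon}-\frac\epsilon2(r-\frac2\epsilon)^2$ on $[\frac1\epsilon,\frac2\epsilon]$, and equals $\frac3{2\epsilon}$ for $r\ge\frac2\epsilon$.

\begin{remark}\label{rem_lit}
Later work on these systems uses the same well-posedness class as \cite{ELW}. Duan and Gu \cite{DG} treat the calmed rNSE with additive noise for $H^1$ data. Liu, Liu, Sun, and Xin \cite{LLSX} study attractors and backward uniqueness for the semigroup on $H^1$. They also report a paper of Tinh on well-posedness, convergence, and determining wavenumbers, which we know only from their description. For the globally modified NSE of \cite{CRK}, where the nonlinearity is multiplied by a scalar depending on $\|\nabla\bu\|_{L^2}$, weak solutions are unique by a result of Romito \cite{Romito}. His proof relies on that scalar factor, which has no counterpart here.

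The idea of deriving non-uniqueness from an instability at the scale $|\bx|\sim\sqrt t$ is due to Jia and \v{S}ver\'ak \cite{JS}. Building on Vishik's work \cite{Vishik}, Albritton, Bru\'e, and Colombo \cite{ABC,ABC2} carried it out for the forced NSE, including on bounded domains; see \cite{HWY} for a computer-assisted result without forcing. We follow this idea, and as in \cite{ABC} we define the force to be the residual of a chosen background flow. Their unstable flows are not available to us, since calming suppresses the advection that drives them. Our instability is produced by the calming function itself.
\end{remark}

\subsection{Main results}
We treat \eqref{cNSE} and \eqref{crNSE} together, and every statement below applies to each of them. With the notation of Section \ref{secPre}, both take the form
\begin{equation}\label{weak}
\dt\bu+\nu A\bu+B(\bze(\bu),\bu)=\bbf,\qquad \bu(0)=\bu_0 .
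\end{equation}
We measure regularity in the scale $V_s$ of the Stokes operator $A$. Thus $V_s=\mathcal D(A^{s/2})$ and $V_{-s}=(V_s)'$ for $s\ge0$, so that $V_0=H$, $V_1=V$, and $V_{-1}=V'$.

\begin{definition}\label{def_zeta}
Following \cite{ELW}, a \emph{calming function} is a map $\bze:\R^3\to\R^3$ such that
\begin{enumerate}
\item $|\bze(\bx)-\bze(\by)|\le|\bx-\by|$ for all $\bx,\by$;
\item $\bze$ is bounded;
\item $|\bze(\bx)-\bx|\le C\epsilon^\alpha|\bx|^\beta$ for some $C,\alpha>0$ and $\beta\ge1$.
\end{enumerate}
We call it \emph{saturating} if, in addition,
\begin{enumerate}[resume]
\item there is $L=L(\epsilon)$ such that
\begin{equation}\label{sat}
|\bze(\bx)-\bze(\by)|\le L\,\frac{|\bx-\by|}{1+|\bx|}\qquad\text{for all }\bx,\by\in\R^3 .
\end{equation}
\end{enumerate}
\end{definition}

Since $\epsilon$ is fixed, the third condition plays no role below. The next proposition is proved in the Appendix.

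\begin{proposition}\label{prop_ex}
The $C^1$ calming functions $\bze_1$, $\bze_2$, and $\bze_4$ are saturating, and $\bze_3$ is not.
\end{proposition}

\begin{definition}[Weak solution, \cite{ELW}]
Let $\bu_0\in H$ and $\bbf\in L^2(0,T;V')$. A \emph{weak solution} is a function $\bu\in C([0,T];H)\cap L^2(0,T;V)$, with $\dt\bu\in L^2(0,T;V')$, which satisfies \eqref{weak} in $L^2(0,T;V')$.
\end{definition}

We begin with well-posedness.

\begin{theorem}[Global well-posedness in the energy space]\label{thm_uni}
Let $\bze$ be a saturating calming function, $T>0$, $\bu_0\in H$, and $\bbf\in L^2(0,T;V_{-3/4})$. Then \eqref{weak} has exactly one weak solution $\bu$. If $\tu$ is any weak solution with data $\tu_0\in H$ and force $\tilde\bbf\in L^2(0,T;V')$, then
\begin{equation}\label{stab}
\|\tu-\bu\|_{L^\infty H}+\|\tu-\bu\|_{L^2V}\le K\big(\|\tu_0-\bu_0\|_{L^2}+\|\tilde\bbf-\bbf\|_{L^2V'}\big),
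\end{equation}
where $K$ depends only on $\Omega$, $\nu$, $\bze$, $T$, $\|\bu_0\|_{L^2}$, and $\|\bbf\|_{L^2V_{-3/4}}$.
\end{theorem}

Without saturation, the standard argument at the Fujita-Kato level \cite{FK} gives the following. Its interest lies in its sharpness, which is proved below.

\begin{theorem}[Global well-posedness for general calming functions]\label{thm_gen}
For an arbitrary calming function, the conclusions of Theorem \ref{thm_uni} hold if $\bu_0\in V_{1/2}$ and $\bbf\in L^2(0,T;V_{-1/2})$, with $K$ depending on the norms in these spaces.
\end{theorem}

The next two theorems show that the exponents above are optimal.

\begin{theorem}[Non-uniqueness for every $C^1$ calming function]\label{thm_non}
Let $\bze$ be a non-constant $C^1$ calming function and $T>0$. There is a force satisfying
\begin{equation}\label{force1}
\|\bbf(t)\|_{V_{-s}}\le Ct^{s-5/4},\qquad 0\le s\le1,\quad 0<t\le T,
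\end{equation}
for which \eqref{weak} has two distinct weak solutions with $\bu_0=\mathbf0$. One of them is bounded on $\Omega\times(0,T]$. In particular, $\bbf\in L^2(0,T;V_{-s})$ for all $s>3/4$, and $\bbf\in L^p(0,T;V_{-3/4})$ for all $p<2$.
\end{theorem}

\begin{theorem}[Non-uniqueness for the arctangent]\label{thm_arctan}
Let $\bze=\bze_3$ and $T>0$. Then \eqref{weak} has two distinct weak solutions in each of the following situations:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bu_0=\mathbf0$, and $\bbf$ is a suitable force lying in $L^2(0,T;V_{-s})$ for all $s>1/2$;
\item $\bu_0$ is a suitable field lying in $V_r$ for all $r<1/2$, and $\bbf$ is a suitable force in $L^2(0,T;H)$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop_ex}, these four theorems classify the examples \eqref{examples}. The well-posedness theorem of \cite{ELW} is the case $(r,s)=(1,0)$ below.

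\begin{corollary}[Exact range of uniqueness]\label{cor}
Let $r,s\in[0,1]$. Weak solutions are unique for all $\bu_0\in V_r$ and all $\bbf\in L^2(0,T;V_{-s})$ if and only if
\begin{enumerate}
\item $s\le3/4$, when $\bze$ is $\bze_1$, $\bze_2$, or $\bze_4$;
\item $r\ge1/2$ and $s\le1/2$, when $\bze=\bze_3$.
\end{enumerate}
\end{corollary}

\begin{remark}
For saturating $\bze$ and time-independent $\bbf\in V_{-3/4}$, Theorem \ref{thm_uni} yields a semigroup of locally Lipschitz maps on $H$. This supplies the single-valued dynamical system on $H$ to which the attractor theorem \cite[Theorem 1.14]{ELW} refers.
\end{remark}

\begin{remark}
For the calmed rNSE with $\bze_1$, $\bze_2$, or $\bze_4$, both solutions in Theorem \ref{thm_non} satisfy the energy equality, by \cite[Theorem 1.12]{ELW}. For the NSE, a bounded solution is unique among Leray-Hopf solutions, by the Prodi-Serrin criterion. Calming therefore destroys this criterion.
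\end{remark}

\section{Preliminaries}\label{secPre}

\noindent
We fix notation and collect the known facts that we need; see \cite{CF,Temam} for background. Translating if necessary, we assume $\mathbf0\in\Omega$. For open $\mathcal O\subset\R^3$, let $\cV(\mathcal O)$ be the space of divergence-free fields in $C_c^\infty(\mathcal O)$. The closures of $\cV(\Omega)$ in $L^2$ and $H^1$ are $H$ and $V$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $P_\sigma$ for the orthogonal projection onto $H$. Constants $C$ may depend on $\Omega$, $\nu$, $\bze$, and $T$.

The Stokes operator $A=-P_\sigma\lap$ has domain $H^2\cap V$, and $\|\bv\|_{H^2}\le C\|A\bv\|$. If $\lambda_j$ are its eigenvalues and $v_j$ are the coefficients of $\bv$ in an orthonormal eigenbasis, then $\|\bv\|_{V_s}^2=\sum_j\lambda_j^sv_j^2$. H\"older's inequality gives
\begin{equation}\label{interp}
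\|\bv\|_{V_{\pm s}}\le\|\bv\|^{1-s}\|\bv\|_{V_{\pm1}}^{s},\qquad 0\le s\le1 .
\end{equation}
By interpolation and Sobolev embedding, $V_{3/2}\subset H^{3/2}\subset W^{1,3}$. We also use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
\|\bw\|_{L^4}^2+\|\bw\|_{L^3}\|\nabla\bw\|\le C\|\bw\|^{1/2}\|\nabla\bw\|^{3/2},\qquad\bw\in V.
\end{equation}
An energy estimate on each eigenmode shows that, for $s\in\R$, solutions of the Stokes problem satisfy
\begin{equation}\label{maxreg}
\|\bv\|_{L^2V_{s+1}}\le C\big(\|\bv(0)\|_{V_s}+\|\dt\bv+\nu A\bv\|_{L^2V_{s-1}}\big).
\end{equation}

Let $(\nabla\bv)_{ij}=\partial_jv_i$ and $(\bmm\otimes\bn)\bx=(\bn\cdot\bx)\bmm$. We set
\[
\sD\bv:=\begin{cases}\nabla\bv&\text{for \eqref{cNSE}},\\ \nabla\bv-(\nabla\bv)^T&\text{for \eqref{crNSE}},\end{cases}
\qquad B(\ba,\bv):=P_\sigma\big((\sD\bv)\ba\big).
\]
In both cases $|\sD\bv|\le2|\nabla\bv|$, so
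\begin{equation}\label{Bbound}
\|B(\bze(\bv),\bv)\|\le2\|\bze\|_{L^\infty}\|\nabla\bv\| .
\end{equation}
Testing \eqref{weak} with $\bu$ and applying Gr\"onwall's inequality, we find that every weak solution obeys
\begin{equation}\label{energy}
\|B(\bze(\bu),\bu)\|_{L^2H}\le C\|\bu\|_{L^2V}\le C\big(\|\bu_0\|+\|\bbf\|_{L^2V'}\big).
\end{equation}

\begin{theorem}[{\cite[Theorems 1.7 and 1.9]{ELW}}]\label{thm_ELW}
For any calming function, any $\bu_0\in H$, and any $\bbf\in L^2(0,T;V')$, a weak solution exists. If $\bu_0\in V$ and $\bbf\in L^2(0,T;H)$, then it is unique and \emph{strong}: $\bu\in C([0,T];V)\cap L^2(0,T;V_2)$ and $\dt\bu\in L^2(0,T;H)$.
\end{theorem}

(Convexity of $\Omega$ is assumed in \cite{ELW} only to obtain $\|\bv\|_{H^2}\le C\|A\bv\|$, which holds on all bounded $C^2$ domains.)

If $\bu$ and $\tu$ are weak solutions with forces $\bbf$ and $\tilde\bbf$, then $\bw=\tu-\bu$ satisfies
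\begin{equation}\label{diff}
\dt\bw+\nu A\bw+B(\bze(\tu),\bw)+B(\bze(\bu+\bw)-\bze(\bu),\bu)=\tilde\bbf-\bbf .
\end{equation}

\begin{lemma}\label{lem_gron}
Let $\bu$ be a weak solution, and let $0\le g\in L^1(0,T)$. Suppose that, for a.e.\ $t$ and all $\bw\in V$,
\begin{equation}\label{form}
\int_\Omega|\sD\bu|\,|\bze(\bu+\bw)-\bze(\bu)|\,|\bw|\,d\bx\le\frac\nu4\|\nabla\bw\|^2+g(t)\|\bw\|^2 .
\end{equation}
Then \eqref{stab} holds, with $K$ depending only on $\Omega$, $\nu$, $\bze$, $T$, and $\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
Since $\bw=\tu-\bu$ lies in $L^2V$ and $\dt\bw\in L^2V'$, the Lions-Magenes lemma allows us to test \eqref{diff} with $\bw$. The third term contributes at most $2\|\bze\|_{L^\infty}\|\nabla\bw\|\|\bw\|$. By \eqref{form} and Young's inequality,
\begin{equation}\label{diffen}
\frac{d}{dt}\|\bw\|^2+\nu\|\nabla\bw\|^2\le(C+2g)\|\bw\|^2+C\|\tilde\bbf-\bbf\|_{V'}^2 .
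\end{equation}
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Uniqueness of Weak Solutions}\label{secUni}

\noindent
Saturation replaces the potential $|\nabla\bu|$ in \eqref{form} by
\[
\Gamma(\bu):=\frac{|\nabla\bu|}{1+|\bu|}.
\]
This is much smaller, because a function cannot have a large gradient and stay small except on a thin set. The first lemma quantifies this by an integration by parts, of the kind used in the nonlinear Gagliardo-Nirenberg inequalities of Maz'ya and of Ka{\l}amajska and Peszek \cite{KP}.

\begin{lemma}\label{lem_arctan}
For $\bz\in V_2$ and $\bw\in V$,
\[
\int_\Omega\Gamma(\bz)^2|\bw|^2\,d\bx\le C\|A\bz\|\,\|\bw\|^{1/2}\|\nabla\bw\|^{3/2}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma, we may assume $\bw\in\cV(\Omega)$. We have
\[
\Gamma(\bz)^2\le\sum_{i=1}^3\frac{|\nabla z_i|^2}{1+z_i^2}=\sum_{i=1}^3\nabla(\arctan z_i)\cdot\nabla z_i .
\]
Multiply by $|\bw|^2$, integrate by parts, and use $|\arctan z_i|\le\pi/2$. This gives
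\begin{align*}
\int_\Omega\Gamma(\bz)^2|\bw|^2\,d\bx
&\le C\int_\Omega\big(|\lap\bz||\bw|^2+|\nabla\bz||\bw||\nabla\bw|\big)\,d\bx\\
&\le C\|\lap\bz\|\|\bw\|_{L^4}^2+C\|\nabla\bz\|_{L^6}\|\bw\|_{L^3}\|\nabla\bw\| .
\end{align*}
Now apply \eqref{GN} and $H^1\subset L^6$.
\end{proof}

To reach rough forces, we split $\bu$ at a frequency that depends on the size of $\Gamma(\bu)$, as in the proof of the Marcinkiewicz interpolation theorem.

\begin{lemma}\label{lem_key}
Let $\bu=\ba+\bv$ with $\ba\in V_2$ and $\bv\in V_{5/4}$. For all $\bw\in V$ and $\Lambda>0$,
\[
\int_\Omega\Gamma(\bu)|\bw|^2\,d\bx\le\Lambda\|\bw\|^2+C\bigg(\frac{\|A\ba\|}{\Lambda}+\frac{\|\bv\|_{V_{5/4}}}{\Lambda^{1/4}}\bigg)\|\bw\|^{1/2}\|\nabla\bw\|^{3/2}.
\]
\end{lemma}

\begin{proof}
Fix $N>0$. Let $\br$ be the projection of $\bv$ onto the eigenmodes with $\lambda_j>N^2$, and put $\bz=\bu-\br$. Then
\begin{equation}\label{split}
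N\|\br\|+\|\nabla\br\|\le2N^{-1/4}\|\bv\|_{V_{5/4}},\qquad
\|A\bz\|\le\|A\ba\|+N^{3/4}\|\bv\|_{V_{5/4}} .
\end{equation}
We claim that, almost everywhere,
\begin{equation}\label{pointwise}
N\,1_{\{\Gamma(\bu)>N\}}\le2N|\br|+2|\nabla\br|+16N^{-1}\Gamma(\bz)^2 .
\end{equation}
This is clear where $|\br|>1/2$ or $|\nabla\br|>N/2$. Elsewhere, $1+|\bu|\ge\frac12(1+|\bz|)$, so $\Gamma(\bu)\le2\Gamma(\bz)+N/2$. Thus $\Gamma(\bu)>N$ forces $\Gamma(\bz)>N/4$, and the claim follows.

Multiply \eqref{pointwise} by $|\bw|^2$ and integrate. Using \eqref{GN}, Lemma \ref{lem_arctan}, and \eqref{split}, we obtain
\[
N\int_{\{\Gamma(\bu)>N\}}|\bw|^2\,d\bx\le C\big(N^{-1}\|A\ba\|+N^{-1/4}\|\bv\|_{V_{5/4}}\big)\|\bw\|^{1/2}\|\nabla\bw\|^{3/2}.
\]
Finally,
\[
\Gamma(\bu)\le\Lambda+\sum_{j\ge0}2^j\Lambda\,1_{\{\Gamma(\bu)>2^j\Lambda\}} .
\]
The lemma follows by taking $N=2^j\Lambda$ and summing two geometric series.
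\end{proof}

\subsection{Proof of Theorem \ref{thm_uni}}
Existence is part of Theorem \ref{thm_ELW}. Let $\bu$ be any weak solution, and write $\bu=\ba+\bv$ with $\ba(t)=e^{-\nu tA}\bu_0$. Then $\|A\ba(t)\|\le(\nu t)^{-1}\|\bu_0\|$. Moreover, $\bv(0)=\mathbf0$ and $\dt\bv+\nu A\bv=\bbf-B(\bze(\bu),\bu)$. By \eqref{energy}, and \eqref{maxreg} with $s=1/4$,
\[
\|\bv\|_{L^2V_{5/4}}\le C\big(\|\bu_0\|+\|\bbf\|_{L^2V_{-3/4}}\big).
\]
Therefore the function
\[
\Lambda(t):=1+\|A\ba(t)\|^{4/5}+\|\bv(t)\|_{V_{5/4}}^2
\]
is integrable on $(0,T)$, with a bound depending only on the quantities listed in the theorem. With this choice of $\Lambda$, the expression in parentheses in Lemma \ref{lem_key} is at most $2\Lambda^{1/4}$. By \eqref{sat} and Young's inequality, the left-hand side of \eqref{form} is at most
\begin{align*}
2L\int_\Omega\Gamma(\bu)|\bw|^2\,d\bx
&\le C\Lambda\|\bw\|^2+C\Lambda^{1/4}\|\bw\|^{1/2}\|\nabla\bw\|^{3/2}\\
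&\le\frac\nu4\|\nabla\bw\|^2+C\Lambda\|\bw\|^2 .
\end{align*}
Lemma \ref{lem_gron} now gives \eqref{stab}, and hence uniqueness. \qed

\subsection{Proof of Theorem \ref{thm_gen}}
By \eqref{energy}, and \eqref{maxreg} with $s=1/2$, every weak solution lies in $L^2V_{3/2}\subset L^2W^{1,3}$, with a bound in terms of the data. Since $\bze$ is $1$-Lipschitz, the left-hand side of \eqref{form} is at most
\[
2\|\nabla\bu\|_{L^3}\|\bw\|_{L^6}\|\bw\|\le\frac\nu4\|\nabla\bw\|^2+C\|\nabla\bu\|_{L^3}^2\|\bw\|^2 .
\]
We conclude by Lemma \ref{lem_gron}. \qed

\section{An Instability Criterion}\label{secInst}

\noindent
From now on $\bze$ is $C^1$, and $\sJ$ denotes its Jacobian matrix, whose operator norm is at most $1$. Linearizing the last term on the left of \eqref{diff} produces the matrix potential $(\sD\bu)\sJ(\bu)$. In this section we show that uniqueness fails if this potential, viewed at the scale $\sqrt t$, is close to an unstable model potential.

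\subsection{The model operator}
Let $\HH$ and $\VV$ be the closures of $\cV(\R^3)$ in $L^2$ and $H^1$, and let $\PP$ be the orthogonal projection onto $\HH$. Let $\BB_R$ be the ball of radius $R$ about the origin, and let $\chi$ be the indicator function of $\BB_1$. For a constant real matrix $\sM$, define
\[
\cL\bW:=\nu\lap\bW-\PP(\chi\sM\bW),\qquad\bW\in H^2\cap\HH .
\]
We call $\sM$ \emph{unstable} if $1$ is an eigenvalue of $\cL$. The Birman-Schwinger principle provides many such matrices.

\begin{lemma}\label{lem_BS}
For any nonzero $\bmm,\bn\in\R^3$, there is $\kappa\in\R\setminus\{0\}$ such that $\kappa\,\bmm\otimes\bn$ is unstable.
\end{lemma}

\begin{proof}
For $h\in L^2(\BB_1)$, extended by zero, let
\[
\mathcal Kh:=\chi\,\bn\cdot(1-\nu\lap)^{-1}\PP(h\bmm).
\]
This is the compression to $L^2(\BB_1)$ of the Fourier multiplier with the real, even symbol
\[
\frac{\varpi(\bk)}{1+\nu|\bk|^2},\qquad \varpi(\bk):=\bn\cdot\bmm-\frac{(\bn\cdot\bk)(\bmm\cdot\bk)}{|\bk|^2}.
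\]
Hence $\mathcal K$ is compact and self-adjoint. Since $\varpi$ is not constant, $\varpi(\bk_0)\ne0$ for some unit vector $\bk_0$. Take $h_N(\bxi)=h(\bxi)\cos(N\bk_0\cdot\bxi)$ with $0\ne h\in C_c^\infty(\BB_1)$. By Plancherel's theorem,
\[
N^2(\mathcal Kh_N,h_N)\to\frac{\varpi(\bk_0)}{2\nu}\|h\|^2\qquad\text{as }N\to\infty .
\]
So $\mathcal K\ne0$, and $\mathcal Kg=-\kappa^{-1}g$ for some real $\kappa\ne0$ and some $g\ne0$. Put $\bW=-\kappa(1-\nu\lap)^{-1}\PP(g\bmm)$. Then $\chi\,\bn\cdot\bW=g$. Thus $\bW\ne\mathbf0$, and $\cL\bW=\bW$ for $\sM=\kappa\,\bmm\otimes\bn$.
\end{proof}

We encode the instability in an indefinite quadratic form. Such forms are classical in the theory of exponential dichotomies \cite{DK} and in cone conditions for parabolic equations \cite{MPS}. We need one that differs from $-\|\bW\|^2$ only through finitely many compactly supported fields, so that it can be placed inside $\Omega$.

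\begin{lemma}\label{lem_Lyap}
Let $\sM$ be unstable. There exist $\mu,c>0$, real numbers $c_1,\dots,c_n$, and fields $\bphi_0,\dots,\bphi_n\in\cV(\R^3)$ with $\|\bphi_0\|=1$, such that the operator
\[
G\bW:=\sum_{j=1}^nc_j(\bW,\bphi_j)\bphi_j-\bW
\]
satisfies $(G\bphi_0,\bphi_0)>0$ and, for all $\bW\in\VV$,
\begin{equation}\label{Lyap}
-\nu(\nabla\bW,\nabla G\bW)-(\chi\sM\bW,G\bW)\ge\mu(G\bW,\bW)+c\|\bW\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cL$ is a bounded, relatively compact perturbation of $\nu\lap$. It therefore generates an analytic semigroup, and its spectrum in $\{\operatorname{Re}z\ge1/2\}$ consists of finitely many eigenvalues of finite multiplicity. Choose $\mu\in(1/2,1)$ that is not the real part of an eigenvalue, and set $\cL_\mu=\cL-\mu$. Let $\Pi\ne0$ be the real, finite-rank spectral projection of $\cL_\mu$ for the right half-plane. Put $\Pi'=I-\Pi$ and $S(t)=e^{t\cL_\mu}\Pi'$.

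By the standard dichotomy estimates \cite[\S1.5]{Henry}, applied to $\cL$ and $\cL^*$, there is $\gamma>0$ such that
\[
\|S(t)\|_{\HH\to\HH}\le Ce^{-\gamma t},\qquad
\|S(t)\|_{\HH\to\VV}+\|S(t)^*\|_{\HH\to\VV}\le Ct^{-1/2}e^{-\gamma t}.
\]
On the range of $\Pi$, the operator $e^{-t\cL_\mu}$ decays exponentially as $t\to\infty$. Write $[\bW]^2=\nu\|\nabla\bW\|^2+\mu\|\bW\|^2$, and define
\[
\mathcal E(\bW):=2\int_0^\infty[e^{-t\cL_\mu}\Pi\bW]^2\,dt-2\int_0^\infty[S(t)\bW]^2\,dt .
\]
The energy identity for $S(t)\bW$ gives
\[
2\int_0^\infty[S(t)\bW]^2\,dt=\|\Pi'\bW\|^2-2\int_0^\infty(\chi\sM S(t)\bW,S(t)\bW)\,dt .
\]
Hence $\mathcal E(\bW)=(G_0\bW,\bW)$, where $G_0=F_0-I$ and
\[
F_0=F_1+\int_0^\infty S(t)^*\,\PP\chi(\sM+\sM^T)S(t)\,dt .
\]
Here $F_1$ is self-adjoint, with range in the finite-dimensional space $\operatorname{ran}\Pi+\operatorname{ran}\Pi^*\subset\VV$. For $t>0$, the operator $\chi S(t):\HH\to L^2$ is compact by Rellich's theorem. The integral converges absolutely in the norm of operators $\HH\to\VV$. So $F_0$ is self-adjoint on $\HH$ and compact from $\HH$ to $\VV$.

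For $\bW\in H^2\cap\HH$, differentiating $\mathcal E(e^{s\cL_\mu}\bW)$ at $s=0$ yields
\[
(\cL_\mu\bW,G_0\bW)=[\Pi\bW]^2+[\Pi'\bW]^2\ge\tfrac12[\bW]^2 .
\]
After an integration by parts and a density argument, this is \eqref{Lyap} for $G_0$. Also, $\mathcal E>0$ on $\operatorname{ran}\Pi\setminus\{\mathbf0\}$, so $\mathcal E(\bphi_0)>0$ for some unit vector $\bphi_0\in\cV(\R^3)$.

Both properties persist, with a smaller $c$, when $F_0$ is perturbed slightly in the $\HH\to\VV$ norm. Since $F_0:\HH\to\VV$ is compact, the partial sums of its spectral expansion converge to it in this norm. We take such a partial sum, and replace each eigenvector in it by an element of $\cV(\R^3)$ that is close in $\VV$.
\end{proof}

\subsection{From instability to non-uniqueness}
For a matrix field $\sN$ on $\R^3$, let
\[
\|\sN\|_*:=\sup\big\{(\sN\bv,\bw):\|\bv\|_{H^1(\R^3)}\le1,\ \|\bw\|_{H^1(\R^3)}\le1\big\}.
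\]
Since $H^1\subset L^4$,
\begin{equation}\label{star}
|\sN|\le g_1+g_2\quad\Longrightarrow\quad\|\sN\|_*\le\|g_1\|_{L^\infty}+C\|g_2\|_{L^2}.
\end{equation}
Given $\eta>0$, we use the length scale and the dilations
\[
\ell=\ell(t):=\sqrt{\eta t},\qquad \bphi^\ell(\bx):=\ell^{-3/2}\bphi(\bx/\ell).
\]
Fields on $\Omega$ are extended by zero. The rescaled potential of a flow $\bu$ is
\[
\sN_\bu(\bxi,t):=\ell^2\big[(\sD\bu)\,\sJ(\bu)\big](\ell\bxi,t).
\]

\begin{proposition}\label{prop_crit}
Let $\sM$ be unstable. There exist $\delta,\eta_0>0$, depending only on $\nu$ and $\sM$, with the following property. Let $0<\eta\le\eta_0$, and let $\bu$ be a weak solution on $[0,T]$. Suppose that $\bu(\tau)\in V$ and $\bbf\in L^2(\tau,T;H)$ for all $\tau>0$, and that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\|\nabla\bu(t)\|_{L^\infty}\le C/t$;
\item $\bu$ is bounded, or $\sJ$ is uniformly continuous;
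\item $\limsup_{t\to0}\|\sN_\bu(\cdot,t)-\chi\sM\|_*\le\delta$.
\end{enumerate}
Then there is a second weak solution on $[0,T]$ with the same initial data and force.
\end{proposition}

\begin{proof}
Let $G$, $\mu$, $c$, and $\bphi_j$ be as in Lemma \ref{lem_Lyap}.

\smallskip
\emph{Step 1: A differential inequality.} Let $\tu$ be a strong solution on $[\tau,T]$ with force $\bbf$, where $\tau>0$. Put $\bw=\tu-\bu$, and define $\bW(t)\in\VV$ by $\bw=\bW^\ell$. Set
\[
E(t):=(G\bW,\bW)=\sum_{j=1}^nc_j(\bw,\bphi_j^\ell)^2-\|\bw\|^2 .
\]
For small $t$, all the $\bphi_j^\ell$ are supported in $\Omega$, so $(G\bW)^\ell\in V$ is an admissible test function in \eqref{diff}. We have
\[
\ell^2\dt\bphi_j^\ell=-\tfrac\eta2\big(\tfrac32\bphi_j+\bxi\cdot\nabla\bphi_j\big)^\ell .
\]
Therefore, after a change of variables,
\[
\frac{\ell^2}2E'\ge-\nu(\nabla\bW,\nabla G\bW)-(\tilde\sN\bW,G\bW)-C\big(\eta+\ell\|\bze\|_{L^\infty}\big)\|\bW\|_{H^1}^2,
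\]
where $C$ depends only on $G$, and
\[
\tilde\sN(\bxi,t):=\ell^2\Big[(\sD\bu)\int_0^1\sJ(\bu+\sigma\bw)\,d\sigma\Big](\ell\bxi,t).
\]
By \eqref{Lyap}, there is $C_G$, depending only on $G$, such that
\[
\frac{\ell^2}2E'\ge\mu E+\Big(c-C_G\big(\eta+\ell\|\bze\|_{L^\infty}+\|\tilde\sN-\chi\sM\|_*\big)\Big)\|\bW\|_{H^1}^2 .
\]
We choose $\delta=c/(8C_G)$ and $\eta_0=\min\{\delta,\mu\}$.

Let $\omega(\rho)$ be the supremum of $|\sJ(\bu(\bx,t)+\by)-\sJ(\bu(\bx,t))|$ over all $(\bx,t)$ and all $|\by|\le\rho$. By (H2), $\omega(\rho)\to0$ as $\rho\to0$. By (H1),
\[
|\tilde\sN-\sN_\bu|\le C\big(\omega(\rho)+\rho^{-1}|\bw(\ell\bxi,t)|\big)\qquad\text{for every }\rho>0 .
\]
If $\|\bw(t)\|\le\ell^2$, then $\|\bw(\ell\,\cdot,t)\|\le\ell^{1/2}$. Taking $\rho=\ell^{1/4}$ and using \eqref{star}, we get
\[
\|\tilde\sN-\sN_\bu\|_*\le C\big(\omega(\ell^{1/4})+\ell^{1/4}\big).
\]
In view of (H3), there is thus $T_1\in(0,T]$, independent of $\tau$ and $\tu$, such that
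\begin{equation}\label{cone}
\frac{\ell^2}2E'\ge\mu E+\frac c2\|\bw\|^2\quad\text{for a.e.\ }t\in[\tau,T_1]\text{ with }\|\bw(t)\|\le\eta t .
\end{equation}
We also take $T_1$ so small that $\bphi_0^\ell$ is supported in $\Omega$ for $t\le T_1$. By (H1), inequality \eqref{diffen} holds with $g=C/t$. Hence there is $C_1$, independent of $\tau$ and $\tu$, such that
\begin{equation}\label{upper}
\frac{\ell^2}2\frac d{dt}\|\bw\|^2\le C_1\|\bw\|^2 .
\end{equation}

\smallskip
\emph{Step 2: Small perturbations grow to a fixed size.} Fix $\tau\in(0,T_1)$. For $\alpha\ge0$, let $\tu$ be the strong solution on $[\tau,T]$ with $\tu(\tau)=\bu(\tau)+\alpha\bphi_0^{\ell(\tau)}$. The quantity
\[
\max_{\tau\le t\le T_1}\frac{\|\bw(t)\|}{\eta t}
\]
depends continuously on $\alpha$, by Theorem \ref{thm_gen}. It vanishes at $\alpha=0$, and it is at least $\alpha/(\eta\tau)$. Choose $\alpha\le\eta\tau$ for which it equals $1$, and denote the corresponding difference by $\bw_\tau$. Then \eqref{cone} holds a.e.\ on $[\tau,T_1]$.

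Put $\theta=\min\{c/(2C_1),(G\bphi_0,\bphi_0)\}>0$. By \eqref{cone} and \eqref{upper},
\[
\frac{\ell^2}2\frac d{dt}\big(E-\theta\|\bw_\tau\|^2\big)\ge\mu\big(E-\theta\|\bw_\tau\|^2\big).
\]
The expression in parentheses is nonnegative at $t=\tau$, so $E\ge\theta\|\bw_\tau\|^2$ on $[\tau,T_1]$. Since $\eta\le\mu$, inequality \eqref{cone} then gives $E'\ge2E/t$. That is, $E/t^2$ is nondecreasing. Let $t_*\in[\tau,T_1]$ be a time with $\|\bw_\tau(t_*)\|=\eta t_*$. Then
\begin{equation}\label{lower}
\|G\|\,\|\bw_\tau(T_1)\|^2\ge E(T_1)\ge\frac{T_1^2}{t_*^2}E(t_*)\ge\theta\eta^2T_1^2 .
\end{equation}

\smallskip
\emph{Step 3: The limit $\tau\to0$.} We have $\|\nabla\bw_\tau(\tau)\|\le C\alpha/\ell(\tau)\le C\sqrt\tau$. By \eqref{Bbound},
\[
\|\dt\bw_\tau+\nu A\bw_\tau\|\le C\big(\|\nabla\bu\|+\|\nabla\bw_\tau\|\big).
\]
Test with $A\bw_\tau$, and use $\bu\in L^2(0,T;V)$ and Gr\"onwall's inequality. This bounds $\bw_\tau$ in $L^\infty(\tau,T;V)$ and $\dt\bw_\tau$ in $L^2(\tau,T;H)$, uniformly in $\tau$. Extend $\bw_\tau$ to $[0,\tau]$ by the constant value $\bw_\tau(\tau)$.

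By the Arzel\`a-Ascoli theorem, along some sequence $\tau\to0$ the functions $\bw_\tau$ converge to a limit $\bw$, strongly in $C([0,T];H)$ and weakly in $L^2V\cap H^1(0,T;H)$. The fields $\bze(\bu+\bw_\tau)$ are bounded and converge strongly in $L^2L^2$, so we may pass to the limit in the equation. Thus $\bu+\bw$ is a weak solution with force $\bbf$. We have $\bw(0)=\mathbf0$, while $\bw(T_1)\ne\mathbf0$ by \eqref{lower}.
\end{proof}

\section{Non-Uniqueness for Every $C^1$ Calming Function}\label{secNon}

\noindent
We now construct a bounded flow satisfying the hypotheses of Proposition \ref{prop_crit}. It oscillates at frequency $\ell^{-2}$ on a ball of radius comparable to $\ell$, so a perturbation at scale $\ell$ feels only the average of $(\sD\bu)\sJ(\bu)$. For the NSE, $\sJ$ is the identity and this average vanishes. For a calmed system it need not vanish. The mechanism is reminiscent of the anisotropic kinetic alpha effect \cite{FSS}, which also requires a lack of Galilean invariance.

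\begin{lemma}\label{lem_rank}
Let $\bze$ be a non-constant $C^1$ calming function. Then
\[
\cM:=\big\{\sM(\bU):\bU\in\cV(\R^3)\big\},\qquad\sM(\bU):=\int_{\R^3}(\sD\bU)\,\sJ(\bU)\,d\by,
\]
is a linear space of matrices, and it contains a matrix of rank one.
\end{lemma}

\begin{proof}
The map $\bU\mapsto\sM(\bU)$ is translation invariant, and it is additive on fields with disjoint supports. Also, $\sM(\bU(\cdot/r))=r|r|\,\sM(\bU)$ for all real $r\ne0$. Hence $\cM$ is a linear space.

Let $\bv\in\cV(\R^3)$ and $\bc\in\R^3$. Choose $\bU\in\cV(\R^3)$ equal to $\bc$ near $\supp\bv$. Then
\[
\int(\sD\bv)\,\sJ(\bc+\bv)\,d\by=\sM(\bU+\bv)-\sM(\bU)\in\cM .
\]
Integrating in $\bc$, we deduce that
\begin{equation}\label{conv}
\int(\sD\bv)\,(\nabla\bsig)(\bv)\,d\by\in\cM+i\cM
\end{equation}
whenever $\bsig=\bze*\rho$ for a complex Schwartz function $\rho$.

We isolate a single frequency of $\bze$ by an argument going back to Beurling. Since $\bze$ is bounded and non-constant, the support of its Fourier transform contains a point $\bk\ne\mathbf0$. For each $j\geq1$, choose $\rho_j$ with spectrum within distance $1/j$ of $\bk$ such that $\bsig_j=\bze*\rho_j\not\equiv\mathbf0$. After translating $\rho_j$ and multiplying it by a constant, we have $\|\bsig_j\|_{L^\infty}=1$ and $|\bsig_j(\mathbf0)|\ge1/2$. By Bernstein's inequality, the gradient of $e^{-i\bk\cdot\bx}\bsig_j(\bx)$ is uniformly $O(1/j)$. A subsequence of $\bsig_j$ therefore converges in $C^1_{\rm loc}$ to $\bz e^{i\bk\cdot\bx}$, for some $\bz\in\mathbb C^3\setminus\{\mathbf0\}$. Passing to the limit in \eqref{conv} gives
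\[
\bmm(\bv)\otimes\bk\in\cM+i\cM,\qquad\bmm(\bv):=\int e^{i\bk\cdot\bv}(\sD\bv)\bz\,d\by .
\]
By taking real or imaginary parts, it suffices to find $\bv$ with $\bmm(\bv)\ne\mathbf0$.

Suppose there is no such $\bv$. The coefficient of $s^2$ in $\bmm(s\bv)$ then vanishes, so
\begin{equation}\label{quad}
\int(\bk\cdot\bv)(\sD\bv)\bz\,d\by=\mathbf0\qquad\text{for all }\bv\in\cV(\R^3).
\end{equation}
Let $(\be,\be',\bn)$ be a right-handed orthonormal frame, and let
\[
\bv_0(\by)=\be\cos(\bn\cdot\by)+\be'\sin(\bn\cdot\by),
\]
so that $\curl\bv_0=-\bv_0$. Fix a real $0\ne\varphi\in C_c^\infty(\R^3)$. Insert $\bv=-\curl(\varphi(\by/R)\bv_0)$ into \eqref{quad}, divide by $R^3$, and let $R\to\infty$. We find that $(\bk\cdot\bv_0)(\sD\bv_0)\bz$ has mean zero. A direct computation shows that this mean equals
\[
\tfrac12(\bn\cdot\bz)\,\bn\times\bk\quad\text{for \eqref{cNSE}},\qquad
-\tfrac12\big(\bk-(\bk\cdot\bn)\bn\big)\times\bz\quad\text{for \eqref{crNSE}}.
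\]
The first expression is nonzero for generic $\bn$. The second cannot vanish for every unit vector $\bn$, because the vectors $\bk-(\bk\cdot\bn)\bn$ span $\R^3$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_non}}
By Lemmas \ref{lem_rank} and \ref{lem_BS}, there is $\bU_*\in\cV(\R^3)$ such that $\sM:=\sM(\bU_*)$ is unstable. Let $\delta$ and $\eta_0$ be given by Proposition \ref{prop_crit}. Fix $\eta\le\eta_0$ so small that $\ell(T)\le1$ and $\overline{\BB}_{2\ell(T)}\subset\Omega$.

Enclose $\supp\bU_*$ in an open cube of side $d$, extend $\bU_*$ periodically, and set $\bU(\by)=\bU_*(d^3\by)$. Then $(\sD\bU)\sJ(\bU)$ is periodic with mean $\sM$. A compactly supported divergence-free field has zero integral, so $\bU$ has mean zero. Hence $\bU=\curl\bPsi$ for a smooth periodic field $\bPsi$. Let $\varphi\in C_c^\infty(\BB_2)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on $\BB_1$. Define
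\begin{align*}
\bu(\bx,t)&:=\curl\big[\ell^2\varphi(\bx/\ell)\,\bPsi(\bx/\ell^2)\big]\\
&\phantom{:}=\varphi(\bx/\ell)\,\bU(\bx/\ell^2)+\ell\,(\nabla\varphi)(\bx/\ell)\times\bPsi(\bx/\ell^2),
\end{align*}
and
\begin{equation}\label{residual}
\bbf:=\dt\bu+\nu A\bu+B(\bze(\bu),\bu).
\end{equation}

The field $\bu(t)$ is supported in $\BB_{2\ell}$, and $|\nabla^j\bu|\le C_j\ell^{-2j}$ for $j\ge0$. This gives (H1), (H2), and
\[
\|\bu\|\le C\ell^{3/2},\qquad\|\nabla\bu\|\le C\ell^{-1/2},\qquad\|A\bu\|\le C\ell^{-5/2}.
\]
Since $\ell'=\eta/(2\ell)$, the time derivative of the vector potential in square brackets is $O(\ell^{-1})$, and $|\dt\bu|\le C\ell^{-3}$. Hence $\|\dt\bu\|_{V'}\le C\ell^{1/2}$ and $\|\dt\bu\|\le C\ell^{-3/2}$. Together with \eqref{Bbound}, this yields
\[
\|\bbf\|_{V'}\le C\ell^{-1/2},\qquad\|\bbf\|\le C\ell^{-5/2}.
\]
Now \eqref{force1} follows from \eqref{interp}. These bounds also show that $\bu$ is a weak solution with $\bu_0=\mathbf0$.

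It remains to check (H3). On $\BB_1$ we have $\sN_\bu(\bxi,t)=[(\sD\bU)\sJ(\bU)](\bxi/\ell)$, which converges weak-$*$ in $L^\infty(\BB_1)$ to $\sM$ as $t\to0$. By Rellich's theorem, the products $v_iw_j$ with $\|\bv\|_{H^1},\|\bw\|_{H^1}\le1$ form a precompact subset of $L^1(\BB_1)$. Therefore $\|\chi(\sN_\bu-\sM)\|_*\to0$.

Outside $\BB_1$, the field $\sN_\bu$ is supported in $\supp\varphi$ and is bounded by $2\|\nabla\bU\|_{L^\infty}+O(\ell)$. By \eqref{star},
\[
\limsup_{t\to0}\|\sN_\bu-\chi\sM\|_*\le C\|\nabla\bU\|_{L^\infty}\,|\supp\varphi\setminus\BB_1|^{1/2},
\]
with an absolute constant $C$. We choose $\varphi$ so that the right-hand side is at most $\delta$. Proposition \ref{prop_crit} then provides the second solution. \qed

\section{Non-Uniqueness for the Arctangent}\label{secArc}

\noindent
In this section $\bze=\bze_3$. Its Jacobian
\[
\sJ(\bx)=\operatorname{diag}\big((1+\epsilon^2x_i^2)^{-1}\big)_{i=1}^3
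\]
is uniformly continuous, so (H2) always holds. If one component of the velocity vanishes, the corresponding entry of $\sJ$ equals $1$, however large the other components are. This allows us to use large, non-oscillating flows.

By Lemma \ref{lem_BS}, we may fix an unstable matrix $\sM=\kappa\,\be_2\otimes\be_1$. Let $\delta$ and $\eta_0$ be given by Proposition \ref{prop_crit}. Decreasing $\delta$, we may assume $\delta<|\kappa|$. Fix $\vartheta\in C_c^\infty(\Omega)$ with $\vartheta=1$ near the origin.

\begin{lemma}\label{lem_switch}
Let $0<\eta\le\eta_0$ and $\Phi\in C^\infty(\R^3)$, and put
\[
\bU=\curl(\Phi\be_1)=(0,\partial_3\Phi,-\partial_2\Phi).
\]
Assume that
\begin{equation}\label{Phi}
|\nabla^j\Phi(\bxi)|\le C_j(1+|\bxi|)^{-j}\quad(j\ge0),\qquad|\nabla\bU-\sM|\le\delta/4\quad\text{on }\BB_1 .
\end{equation}
Let $\bu^1(\bx,t)=\curl(\vartheta(\bx)\Phi(\bx/\ell)\be_1)$. Then there is a field $\bu^2$, smooth for $t>0$ and with $\bu^2(t)\in\cV(\Omega)$, such that $\bu=\bu^1+\bu^2$ satisfies \textup{(H1)} and \textup{(H3)}, and
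\begin{equation}\label{u2}
\|\nabla\bu^2\|+\|\dt\bu^2\|_{V'}\le C\ell^{1/4},\qquad\|A\bu^2\|+\|\dt\bu^2\|\le C\ell^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Omega$ is bounded, \eqref{Phi} implies
\begin{equation}\label{u1}
|\nabla^j\bu^1|\le C_j(|\bx|+\ell)^{-1-j},\qquad j\ge0 .
\end{equation}
Hence we can fix $R>1$ such that $2\ell^2|\nabla\bu^1|\le\delta/2$ for $|\bx|\ge R\ell$. Let $\varphi$ be a smooth radial function that is constant on $\BB_1$, vanishes outside $\BB_R$, and has nonzero radial derivative for $1<|\bxi|<R$. Set
\[
\bu^2=\curl\big(\vartheta(\bx)\,\ell^{3/4}\varphi(\bx/\ell)\,(1,1,1)\big).
\]
For small $t$ we have $\bu^2=\ell^{-1/4}\bZ(\bx/\ell)$, where $\bZ=\nabla\varphi\times(1,1,1)$. Scaling then gives \eqref{u2}, and together with \eqref{u1} it gives (H1). The field $\bZ$ vanishes off the annulus $\BB_R\setminus\BB_1$, and each of its components is nonzero a.e.\ on this annulus.

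For small $t$ and $\bxi\in\BB_R$,
\[
\bu(\ell\bxi,t)=\ell^{-1}\bU(\bxi)+\ell^{-1/4}\bZ(\bxi).
\]
We estimate $\sN_\bu$ in three regions.

On $\BB_1$ we have $u_1=0$. Also $\partial_1U_2\ne0$ there, by \eqref{Phi}, so $U_2\ne0$ a.e. Thus $\sJ(\bu)=\operatorname{diag}(1,d_2,d_3)$, where $0\le d_2,d_3\le1$ and $d_2\to0$ a.e.\ as $t\to0$. The matrix $\sD\bU$ is within $\delta/2$ of $\kappa\,\be_2\otimes\be_1$ for \eqref{cNSE}, and within $\delta/2$ of $\kappa(\be_2\otimes\be_1-\be_1\otimes\be_2)$ for \eqref{crNSE}. In both cases, $|\sN_\bu-\sM|\le\delta/2+|\kappa|d_2$.

On $\BB_R\setminus\BB_1$, every component of $\bu(\ell\bxi,t)$ tends to infinity in absolute value for a.e.\ $\bxi$. Hence $\sN_\bu\to0$ boundedly and a.e.

Outside $\BB_R$ we have $|\sN_\bu|\le\delta/2$, by the choice of $R$.

Altogether, $|\sN_\bu-\chi\sM|\le\delta/2+g_t$, where $g_t\to0$ in $L^2$ as $t\to0$. Now (H3) follows from \eqref{star}.
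\end{proof}

\subsection{Proof of Theorem \ref{thm_arctan}}
In each part we choose $\eta$ and $\Phi$, take $\bu$ from Lemma \ref{lem_switch}, and define $\bbf$ by \eqref{residual}. Since $\bu$ is smooth for $t>0$, Proposition \ref{prop_crit} applies once we know that $\bu$ is a weak solution with data and force in the stated spaces. By \eqref{u1}, \eqref{u2}, and \eqref{Bbound},
\begin{equation}\label{common}
\|\nabla\bu\|+\|B(\bze(\bu),\bu)\|\le C\ell^{-1/2},\qquad\|A\bu\|\le C\ell^{-3/2}.
\end{equation}
In particular $\bu\in L^2(0,T;V)$.

\smallskip
\emph{Part} (a). Take $\eta=\eta_0$, and let $\Phi\in C_c^\infty(\R^3)$ be equal to $\kappa\xi_1\xi_3$ on $\BB_1$. Then $\nabla\bU=\sM$ on $\BB_1$, so \eqref{Phi} holds. For small $t$ we have $\bu^1=\ell^{-1}\bU(\bx/\ell)$, whence
\[
\|\bu^1\|\le C\ell^{1/2},\qquad\|\dt\bu^1\|_{V'}\le C\ell^{-1/2},\qquad\|\dt\bu^1\|\le C\ell^{-3/2}.
\]
Thus $\bu$ is a weak solution with $\bu_0=\mathbf0$. By \eqref{u2} and \eqref{common}, $\|\bbf\|_{V'}\le C\ell^{-1/2}$ and $\|\bbf\|\le C\ell^{-3/2}$. Then \eqref{interp} gives $\|\bbf(t)\|_{V_{-s}}\le Ct^{(2s-3)/4}$ for $0\le s\le1$, and this is square-integrable when $s>1/2$.

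\smallskip
\emph{Part} (b). We now choose $\Phi(\bx/\ell)$ to solve the heat equation. Let $\psi_0(\by)=y_1y_3/|\by|^2$ and $\psi_1=e^{\lap}\psi_0$. Since $\psi_0$ is homogeneous of degree zero and smooth away from the origin,
\[
\psi(\bx,t):=(e^{\nu t\lap}\psi_0)(\bx)=\psi_1(\bx/\sqrt{\nu t}),\qquad|\nabla^j\psi_1(\by)|\le C_j(1+|\by|)^{-j}.
\]
The function $\psi_1$ is odd in $y_1$ and in $y_3$. Hence its only nonzero second derivative at the origin is
\[
b:=\partial_1\partial_3\psi_1(\mathbf0)=\frac1{4(4\pi)^{3/2}}\int_{\R^3}\frac{y_1^2y_3^2}{|\by|^2}e^{-|\by|^2/4}\,d\by>0 .
\]
Set
\[
\Phi(\bxi)=k_\eta\,\psi_1\big(\sqrt{\eta/\nu}\,\bxi\big),\qquad k_\eta=\frac{\kappa\nu}{b\eta}.
\]
As $\eta\to0$, we have $\nabla^2\Phi\to\kappa(\be_1\otimes\be_3+\be_3\otimes\be_1)$ uniformly on $\BB_1$, and so $\nabla\bU\to\sM$ there. We fix $\eta\le\eta_0$ so small that \eqref{Phi} holds.

With this choice, $\bu^1=k_\eta\curl(\vartheta\psi\,\be_1)$, and
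\[
(\dt-\nu\lap)\bu^1=-\nu k_\eta\curl\big((2\nabla\vartheta\cdot\nabla\psi+\psi\lap\vartheta)\be_1\big).
\]
The right-hand side is supported away from the origin, so it is bounded together with its spatial derivatives, uniformly in $t$. By \eqref{u2} and \eqref{common},
\[
\|\bbf(t)\|\le C\ell^{-3/4}\le Ct^{-3/8}.
\]
Hence $\bbf\in L^2(0,T;H)$, and the equation gives $\dt\bu\in L^2(0,T;V')$.

Finally, the equation for $\bu^1$ and \eqref{u1} yield $\|\dt\bu^1\|\le C\ell^{-3/2}$ and $\|\nabla\dt\bu^1\|\le C\ell^{-5/2}$. By \eqref{interp}, $\|\dt\bu^1\|_{V_r}\le Ct^{-3/4-r/2}$, which is integrable for $0\le r<1/2$. Also $\bu^2\to\mathbf0$ in $V$ as $t\to0$. Therefore $\bu(t)$ converges in $V_r$, for every $r<1/2$, to $\bu_0=k_\eta\curl(\vartheta\psi_0\be_1)$. So $\bu$ is a weak solution with the required data. \qed

\section{Conclusions}

We have determined the exact range of spaces $V_r\times L^2(0,T;V_{-s})$, with $r,s\in[0,1]$, in which weak solutions are unique, for each of the four calming functions of \cite{ELW} and for both forms of the equations. The radial calming functions give a well-posed problem for all finite-energy data, and they admit the roughest forces in this scale that any non-constant $C^1$ calming function can admit. The componentwise arctangent needs half a derivative on the data and a smoother force.

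All of our counterexamples use a time-dependent force. For the arctangent, we do not know whether uniqueness can fail with $\bbf=\mathbf0$ and $\bu_0\in H\setminus V_{1/2}$. Our constants depend on $\epsilon$, and we draw no conclusion about uniqueness for the NSE themselves.

\section*{Appendix}
\subsection*{Proof of Proposition \ref{prop_ex}}
Each of $\bze_1$, $\bze_2$, and $\bze_4$ has the form $q(|\bx|)\bx/|\bx|$ with $q$ bounded. The Jacobian of such a map is symmetric, with eigenvalues $q'(r)$ and $q(r)/r$, where $r=|\bx|$. In the three cases we have, respectively,
\[
q'(r)=\frac1{(1+\epsilon r)^{2}},\qquad|q'(r)|\le\frac1{1+\epsilon^2r^2},\qquad q'(r)=0\ \text{ for }r\ge2/\epsilon .
\]
Hence the Jacobian has operator norm at most $L_0/(1+|\bx|)$, for some $L_0=L_0(\epsilon)$.

If $|\bx-\by|\le\frac12(1+|\bx|)$, then $1+|\bz|\ge\frac12(1+|\bx|)$ for all $\bz$ on the segment from $\bx$ to $\by$, and \eqref{sat} holds with $L=2L_0$. Otherwise,
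\[
|\bze(\bx)-\bze(\by)|\le2\|\bze\|_{L^\infty}\le4\|\bze\|_{L^\infty}\frac{|\bx-\by|}{1+|\bx|}.
\]
For $\bze_3$, take $\bx=R\be_2$ and $\by=\bx+\be_1$. The left-hand side of \eqref{sat} equals $\epsilon^{-1}\arctan\epsilon$, while the right-hand side tends to zero as $R\to\infty$. \qed

\end{document}
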